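\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sign}{\operatorname{sign}}
\allowdisplaybreaks

\begin{document}
\title{When does $\ell_p$-minimization outperform $\ell_1$-minimization?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A vector $x_o\in\R^N$ with $\epsilon N$ nonzero entries is observed through $\delta N$ Gaussian measurements $y=Ax_o+w$ and estimated by
\[
\hat x(\gamma,p)\in\arg\min_x \tfrac12\|y-Ax\|_2^2+\gamma\|x\|_p^p,\qquad 0<p<1 .
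\]
Combining state evolution with the replica method, Zheng, Maleki, Weng, Wang and Long predicted that the global minimizer has its phase transition at $\delta=\epsilon$, for every $p<1$ and every signal distribution. Rigorous work has given only bounds on this transition.

We determine the phase transition exactly, for every $0<p<1$ and every signal distribution with a finite second moment. It is given by a variational formula $\delta_p$, and the prediction $\delta_p=\epsilon$ is false. For very sparse signals we evaluate the formula: $\delta_p\sim C\epsilon\log(1/\epsilon)$, with an explicit constant $C$ that is smaller than the constant $2$ of $\ell_1$-minimization. For dense signals whose nonzero entries stay away from zero, $\ell_p$-minimization is strictly worse than $\ell_1$-minimization. We also find the limit of the optimal value at every noise level, and we prove that the predicted low-noise risk is attained when $\delta>\delta_p$ and cannot be attained when $\delta<\delta_p$. No replica assumption is used.
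\end{abstract}

\begin{IEEEkeywords}
Compressed sensing, $\ell_p$-minimization, phase transition, noise sensitivity, Parisi formula.
\end{IEEEkeywords}

\section{Introduction}
\subsection{Problem statement}
Suppose that a sparse vector $x_o\in\R^N$ has to be reconstructed from $n<N$ measurements $y=Ax_o+w$. For $0<p<1$, we study the global minimizers of $\ell_p$-regularized least squares (LPLS),
\begin{equation}\label{eq:lpls}
\hat x(\gamma,p)\in\arg\min_x \tfrac12\|y-Ax\|_2^2+\gamma\|x\|_p^p ,
\end{equation}
and of its noiseless counterpart,
\begin{equation}\label{eq:lp}
\min_x\|x\|_p^p\quad\text{subject to}\quad Ax=Ax_o .
\end{equation}
Let $\delta$ and $\epsilon$ be the limits of $n/N$ and $\|x_o\|_0/N$. For Gaussian $A$ the two endpoints in $p$ are understood. At $p=0$ the phase transition is $\delta=\epsilon$; see, e.g., \cite{WV}. At $p=1$ it is $\delta=M_1(\epsilon)$ \cite{Donoho,DMM}, where
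\begin{equation}\label{eq:M1}
M_1(\epsilon)\triangleq\min_{\tau\ge0}\ (1-\epsilon)\E\eta_1^2(Z;\tau)+\epsilon(1+\tau^2)\in(\epsilon,1).
\end{equation}
Here $Z\sim N(0,1)$ and $\eta_p(u;\lambda)\triangleq\arg\min_x\frac12(u-x)^2+\lambda|x|^p$.

Zheng et al.\ \cite{ZMWWL} analyzed an approximate message passing algorithm for the intermediate values of $p$. They proved that zero is a stable fixed point of its state evolution when $\delta>\epsilon$, and they computed the noise sensitivity of the lowest fixed point \cite[Theorems 4 and 6]{ZMWWL}. They then transferred these results to the global minimizer by the replica method, which is not rigorous. This gave two predictions: the transition is at $\delta=\epsilon$ for all $p<1$, and above it the mean square error at low noise is $\sigma_w^2\epsilon\delta/(\delta-\epsilon)$.

We analyze the global minimizer directly. Informally, our results are as follows.
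\begin{itemize}
\item[(i)] The optimal value of \eqref{eq:lpls} converges, at every noise level, to the value of a variational problem for one scalar random variable.
\item[(ii)] Problem \eqref{eq:lp} has a sharp phase transition $\delta_p$, for which we give an exact formula. It depends on $p$ and on the amplitudes of the signal.
\item[(iii)] For very sparse signals, $\delta_p/M_1(\epsilon)$ tends to an explicit constant in $(0,1)$. For dense signals, $\delta_p$ can exceed $M_1(\epsilon)$. So the first prediction is false.
\item[(iv)] The second prediction holds once the condition $\delta>\epsilon$ is replaced by $\delta>\delta_p$.
\end{itemize}

We now compare these results with earlier work. For uniform recovery of all $k$-sparse vectors, the required number of measurements has order $k+pk\log(N/k)$ \cite{CS,FPRU}. These results do not identify the constants. Stojnic \cite{Stojnic} derived sufficient conditions from strengthened forms of Gordon's inequality \cite{Gordon}. Wang, Xu and Tang \cite{WXT} found thresholds that are sharp as $\delta\to1$. They already showed that $\ell_1$ can beat $\ell_p$ if one must recover all vectors with a given support and sign pattern. In that setting the amplitudes may be chosen after seeing $A$, whereas our signal is fixed in advance. To our knowledge, the threshold for a fixed signal was not known for any $0<p<1$. In the physics literature, the instability of the replica symmetric solution and the need for replica symmetry breaking were noticed in \cite{KWT,BMS,Barbier}. Related conjectures for empirical risk minimization appear in \cite{MZ}.

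The closest methods come from recent work on perceptrons. The free energy is now known for Ising and spherical weights \cite{OAI}; see also \cite{CM} and the papers of Aronow--Lopatto and Fu--Sohn discussed there. Chen and Mourrat \cite{CM} showed that convexity of one of the two halves of such a model leads to a variational formula, and they used convexity of the weight half. That convexity is not available for general weight distributions. Camilli et al.\ \cite{CCGM} proved one-sided bounds for general weight distributions and bounded Lipschitz losses, and an exact formula in the log-concave case. Our weights are unbounded, not centered, and not log-concave. We obtain matching bounds because, for the square loss, the \emph{measurement} half has the required convexity (Lemma~\ref{lem:gauss}).

Several tools are borrowed. The interpolation in Section~\ref{sec:lower} is of Guerra's type \cite{Guerra}, and the same scheme is used in \cite[Theorem 2.1]{CCGM}. The opposite bound uses the cavity method of \cite{ASS} and Panchenko's ultrametricity theory \cite{Pan}. The martingale form of our functional follows ideas of \cite{AC,Mourrat}.

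\subsection{Asymptotic framework}
Throughout, $0<p<1$ and $\epsilon,\delta\in(0,1)$. We let $X\sim(1-\epsilon)\Delta_0+\epsilon G$, where $\Delta_0$ is the point mass at zero and $G$ has a finite second moment and no mass at zero.

\begin{definition}\label{def:conv}
The instances $\{x_o(N),A(N),w(N)\}$ form a converging sequence if the following hold.
\begin{itemize}
\item[-] The vector $x_o$ is deterministic. Its empirical distribution converges to the law of $X$, weakly and in second moment, and $\|x_o\|_0/N\to\epsilon$.
\item[-] The entries of $A$ are iid $N(0,1/n)$, and $n/N\to\delta$.
\item[-] The noise $w\sim N(0,\sigma_w^2I)$ is independent of $A$.
\end{itemize}
\end{definition}

All our results concern converging sequences. For a vector $u$ of any length we write $|u|_q\triangleq(N^{-1}\sum_i|u_i|^q)^{1/q}$, so that $|\hat x-x_o|_2^2$ is the mean square error. An event holds w.h.p.\ if its probability tends to one as $N\to\infty$.

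\subsection{Organization of the paper}
Section~\ref{sec:value} gives the limit of the optimal value. Sections~\ref{sec:noiseless} and~\ref{sec:noisy} treat the phase transition and the noise sensitivity. Section~\ref{sec:se} locates the state evolution of \cite{ZMWWL} inside our formula. The proofs are collected in Section~\ref{sec:proofs}, and Section~\ref{sec:concl} lists open questions.

\section{The optimal value of LPLS}\label{sec:value}
\subsection{Roadmap}
We first fix the mean square error $r$ and minimize the objective under this constraint:
\[
\cL_N(r)\triangleq\min\Big\{\frac1{2\gamma}|y-Ax|_2^2+|x|_p^p\ :\ |x-x_o|_2^2=r\Big\}.
\]
This section describes the limit of $\cL_N$. The later results are derived from it.

\subsection{The variational problem}
Let $X$, $Z\sim N(0,1)$, a uniform random variable $\vartheta$, and a Brownian motion $B$ on $[0,1]$ be independent. Let $\F_t$ be generated by $X,Z,\vartheta$ and $(B_s)_{s\le t}$. A random variable $V\in L^2(\F_1)$ will stand for one coordinate of $x-x_o$. Define
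\[
e_V(t)\triangleq\E\big(V-\E[V|\F_t]\big)^2 .
\]

\begin{definition}
A profile is a continuous function $a:[0,1]\to(0,\infty)$ such that $1/a$ is concave and nonincreasing.
\end{definition}

Integrals in $t$ run over $[0,1]$ unless limits are shown. For a profile $a$, numbers $r,\gamma\ge0$ and $\kappa\in\R$, set
\begin{align}
\xi_t&\triangleq\sigma_wa(0)Z+\sqrt{r/\delta}\int_0^ta\,dB,\nonumber\\
J(V)&\triangleq\E|X+V|^p-\E[V\xi_1]+\frac12\int e_V\,da+\frac\kappa2(\E V^2-r)\nonumber\\
&\quad+\frac r2\Big(a(0)+\int(a-\gamma a^2)\,dt\Big)+\delta\sigma_w^2\Big(a(0)-\frac\gamma2a(0)^2\Big).\label{eq:J}
\end{align}
Then define
\[
\cP_\gamma(r;a,\kappa)\triangleq\inf_{V\in L^2(\F_1)}J(V),\qquad
\cE_\gamma(r)\triangleq\sup\{\cP_\gamma(r;a,\kappa):\ \gamma a(1)\le1,\ \kappa>0\}.
\]

\begin{theorem}\label{thm:value}
Let $\gamma>0$ and $\sigma_w\ge0$. Then $\cL_N\to\cE_\gamma$ in probability, uniformly on compact subsets of $[0,\infty)$. The function $\cE_\gamma$ is continuous and attains its minimum. Moreover, $\min_r\cL_N(r)\to\min_r\cE_\gamma(r)$, and the distance from $|\hat x(\gamma,p)-x_o|_2^2$ to $\arg\min\cE_\gamma$ tends to zero, both in probability.
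\end{theorem}

We prove this theorem in Section~\ref{sec:pfvalue}.

\section{Results in the noiseless setting}\label{sec:noiseless}
In this section $\sigma_w=0$. The perturbations that do not increase the penalty are described by
\[
\cD_p(r)\triangleq\{V\in L^2(\F_1):\ \E V^2\le r,\ \E|X+V|^p\le\E|X|^p\}.
\]
Define $\delta_p=\delta_p(\epsilon,G)$ by
\begin{equation}\label{eq:deltap}
\sqrt{\delta_p}\triangleq\sup_{r>0}\ \inf_{\text{profiles }a}\ \sup_{V\in\cD_p(r)}\
\frac{2\sqrt r\ \E\big[V\int a\,dB\big]}{r\,a(0)+r\int a\,dt+\int e_V\,da}.
\end{equation}
The choice $a\equiv1$ shows that $\delta_p\le1$. The following is our main result.

\begin{theorem}\label{thm:pt}
If $\delta>\delta_p$, then w.h.p.\ $x_o$ is the unique solution of \eqref{eq:lp}. If $\delta<\delta_p$, then there is $c>0$ such that w.h.p.\ every solution $\hat x$ of \eqref{eq:lp} satisfies $|\hat x-x_o|_2\ge c$.
\end{theorem}

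The proof is in Section~\ref{sec:pfpt}. We next evaluate \eqref{eq:deltap} for very sparse signals. Let
\[
c_p\triangleq(2-p)[2(1-p)]^{\frac{p-1}{2-p}},\qquad
\Lambda\triangleq\sup_W\frac{\E|U|^p-\E|U+W|^p}{(\E W^2)^{p/2}} .
\]
Here $U\sim G$, and $W$ ranges over the random variables jointly distributed with $U$ for which $0<\E W^2<\infty$. The constant $c_p$ is the threshold of $\eta_p(\cdot;1)$ \cite[Lemma 5]{ZMWWL}. We have $\Lambda\le1$, and the choice $W=-U$ shows that $\Lambda>0$ and that $\Lambda=1$ when $|U|$ is constant.

\begin{theorem}\label{thm:sparse}
For fixed $p$ and $G$,
\[
\lim_{\epsilon\to0}\frac{\delta_p(\epsilon,G)}{2\epsilon\log(1/\epsilon)}=\frac{(p\Lambda)^{2/(2-p)}}{c_p^2}.
\]
\end{theorem}

The proof is in Section~\ref{sec:pfsparse}. Recall that $M_1(\epsilon)\sim2\epsilon\log(1/\epsilon)$. Since $c_p\ge1$, every $p<1$ improves on $\ell_1$-minimization in this regime, but only by a constant factor. For $p=1/2$ and $\pm1$ nonzero entries, the ratio $\delta_p/M_1(\epsilon)$ tends to $\frac49\,2^{-4/3}\approx0.176$. Also $\delta_p/\epsilon\to\infty$, so the prediction $\delta_p=\epsilon$ fails for every $p$ and every $G$ once $\epsilon$ is small. The next theorem covers other sparsity levels.

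\begin{theorem}\label{thm:compare}
(i) For every $\epsilon$ and $G$, we have $\lim_{p\to1}\delta_p=M_1(\epsilon)$.

(ii) Suppose that $G$ gives no mass to a neighborhood of zero. Then there is $c=c(p,G)>0$ such that $\delta_p\ge\min\{1,(1+c)\epsilon\}$ for all $\epsilon$. In particular, $\delta_p=1>M_1(\epsilon)$ for $\epsilon\ge1/(1+c)$.
\end{theorem}

The proof is in Section~\ref{sec:pfcompare}.

\section{Results in the noisy setting}\label{sec:noisy}
The same threshold governs the behavior of LPLS at low noise.

\begin{theorem}\label{thm:noise}
(i) Let $\delta>\delta_p$ and $\eta>0$. For every sufficiently large $\tau$ there is $\sigma_0>0$ such that, for $0<\sigma_w<\sigma_0$ and $\gamma=\tau\sigma_w^{2-p}$, w.h.p.\ every solution of \eqref{eq:lpls} satisfies
\[
\left|\frac{|\hat x(\gamma,p)-x_o|_2^2}{\sigma_w^2}-\frac{\epsilon\delta}{\delta-\epsilon}\right|\le\eta .
\]

(ii) Let $\delta<\delta_p$. There are $c,\sigma_0>0$ such that, for $0\le\sigma_w<\sigma_0$, w.h.p.\ $|\hat x(\gamma,p)-x_o|_2\ge c$ for all $\gamma>0$ simultaneously.
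\end{theorem}

The proof is in Section~\ref{sec:pfnoise}. The constant in (i) is the one predicted in \cite{ZMWWL}, and it is the risk of least squares on the true support. By (ii), no tuning of $\gamma$ gives a finite noise sensitivity when $\epsilon<\delta<\delta_p$.

\section{Relation with state evolution}\label{sec:se}
Restrict \eqref{eq:J} to constant profiles and put $\sigma^2=\sigma_w^2+r/\delta$. The minimization over $V$ is then pointwise. The stationarity conditions in $(r,a,\kappa)$ give $\kappa=a$ and
\[
\sigma^2=\sigma_w^2+\frac1\delta\E\big(\eta_p(X+\sigma Z;1/a)-X\big)^2,
\]
which is the fixed point equation of \cite{ZMWWL}. Our results do not contradict the theorems of \cite{ZMWWL} about this equation. They show that the transfer to the global minimizer fails in two places.

First, the global minimizer is selected by the value of $\cE_\gamma$ and need not correspond to the lowest fixed point. The condition $\delta>\epsilon$ only makes $x_o$ optimal within a ball around it, as the proof of Theorem~\ref{thm:pt} shows.

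Second, constant profiles are not enough. With $a\equiv1$, the right side of \eqref{eq:deltap} becomes the Gaussian width bound of \cite{Gordon}. Let $W$ be nearly optimal for $\Lambda$, and test this bound with $V=W\I(X\ne0)+v\I(X=0,B_1>z)$. Take $\Lambda v^{2-p}=\frac{2(1-p)}p(\E W^2)^{1-p/2}$, and choose $z$ so that the penalty is unchanged. The squared width is then at least $\frac{2-p}{p}-o(1)$ times the threshold of Theorem~\ref{thm:sparse}.

\section{Proofs of the main results}\label{sec:proofs}
The letters $C$ and $c$ denote positive constants that do not depend on $N$. We often use
\begin{equation}\label{eq:holder}
\big||x|_p^p-|x'|_p^p\big|\le|x-x'|_p^p\le|x-x'|_2^p .
\end{equation}

\subsection{Properties of $A$ and $\cP_\gamma$}
We write $A^+$ for the pseudoinverse of $A$.

\begin{lemma}\label{lem:matrix}
Let $S$ be a deterministic set of coordinates with $\lim|S|/N<\delta$. Then w.h.p.\ $\|A\|+\|A^+\|\le C$, and $|v|_2\le C(|Av|_2+|v_{S^c}|_p)$ for all $v\in\R^N$.
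\end{lemma}
\begin{proof}
For $k\le n$, the singular values of an $n\times k$ standard Gaussian matrix are within $\sqrt k+t$ of $\sqrt n$, except with probability $2e^{-t^2/2}$ \cite{DS}. This gives the first claim. With a union bound, it also gives $\theta>0$ such that w.h.p.\ $|Au|_2\ge c|u|_2$ for all $u$ supported on $S$ and at most $\lceil\theta N\rceil$ other coordinates. Let $u$ keep the entries of $v$ on $S$ and its $\lceil\theta N\rceil$ largest entries outside $S$. The remaining entries have modulus at most $\theta^{-1/p}|v_{S^c}|_p$. Hence $|v-u|_2\le\theta^{1/2-1/p}|v_{S^c}|_p$, and the second claim follows.
\end{proof}

Compare a solution $\hat x$ of \eqref{eq:lpls} with $A^+y$, and apply the lemma with $S=\emptyset$. This shows that w.h.p.
\begin{equation}\label{eq:apriori}
|\hat x-x_o|_2^2\le r_{\max},
\end{equation}
where the constant $r_{\max}$ is uniform over bounded sets of $\gamma$.

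\begin{lemma}\label{lem:simple}
For $\gamma>0$, the supremum defining $\cE_\gamma(r)$ may be restricted to profiles for which $1/a$ is piecewise linear and $a(1)=1/\gamma$.
\end{lemma}
\begin{proof}
Fix $\kappa>0$. Comparison with $V=0$ restricts the infimum of $J$ to a ball of $L^2$ that does not depend on $a\le1/\gamma$. Since $e_V$ is monotone, integration by parts gives $|\int e_V\,d(a-a')|\le2\E V^2\|a-a'\|_\infty$. So $\cP_\gamma$ is continuous in $a$ for the uniform norm, and we may assume that $1/a$ is piecewise linear. Now let $1/a_\theta=\min\{1/a,\gamma+(1-t)/\theta\}$. For small $\theta$ we have $a_\theta(0)=a(0)$ and $da_\theta\ge da$, and $a_\theta\to a$ in $L^2$. Therefore $\liminf_{\theta\to0}\cP_\gamma(r;a_\theta,\kappa)\ge\cP_\gamma(r;a,\kappa)$.
\end{proof}

For a compact set $\Sigma\subset\R$, let $\cP^\Sigma_\gamma\ge\cP_\gamma$ be the infimum of $J$ over $\Sigma$-valued $V$.

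\begin{lemma}\label{lem:alphabet}
Let $\gamma,r,\eta>0$. There are $K>\sqrt{2r}$, a finite set $\Sigma\subset[-K,K]$ containing $0$ and $\pm K$, and $\eta'\in(0,r/2)$ such that
\[
\cP_\gamma^\Sigma(Q;a,\kappa)\le\cE_\gamma(r)+\eta
\quad\text{whenever } |Q-r|\le\eta',\ \gamma a(1)\le1,\ \kappa\in\R .
\]
\end{lemma}
\begin{proof}
Taking $a\equiv\kappa\to0$ shows that $\cE_\gamma(r)\ge0$. So we may assume $\cP^\Sigma_\gamma(Q;a,\kappa)\ge0$. Since $a\le1/\gamma$, the variance of $\xi_1$ and the last line of \eqref{eq:J} are uniformly bounded. Fix $\theta>0$. Testing $V=0$ gives $\kappa\le C$. Testing $V=K$ gives $0\le C+K^p+\kappa(K^2-Q)/2$, so $\kappa\ge-\theta$ if $K$ is large. Replacing $\kappa$ by $\kappa+2\theta$ lowers $J$ by at most $\theta Q$. Thus it suffices to treat $\kappa\in[\theta,C]$.

Given $V\in L^2$, let $V'$ be its projection onto $[-K,K]$. The projection is $1$-Lipschitz, so $e_{V'}\le e_V$. Furthermore,
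\begin{align*}
|X+V'|^p&\le|X+V|^p+|2X|^p\,\I(|X|>K),\\
-V'\xi_1+\tfrac\kappa2V'^2&\le-V\xi_1+\tfrac\kappa2V^2+(|\xi_1|-\kappa K)_+^2/(2\kappa).
\end{align*}
Hence $J(V')\le J(V)+\theta$ for large $K$, uniformly in $V,a,\kappa$. Fix such a $K$. On $\{|V|\le K\}$ the functional $J$ is uniformly continuous in $V\in L^\infty$ and in $r$, uniformly in $a$ and $\kappa$. So rounding $V'$ to a fine grid $\Sigma$ and replacing $r$ by $Q$ costs at most $\theta$. Choosing $\theta$ small finishes the proof.
\end{proof}

\subsection{Properties of probability cascades}
We identify a probability law on $[0,Q]$ with its distribution function $m$. Suppose first that it has finitely many atoms $q_0<\dots<q_k$. Put $q_{k+1}=Q$ and $m_j=m(q_{j-1})$, so that $m_{k+1}=1$. Given a nondecreasing function $c\ge0$ on $[0,Q]$ and a function $\Phi$, define
\begin{gather*}
\Phi_{k+1}=\Phi,\qquad
\Phi_{j-1}(z)=\frac1{m_j}\log\E\exp\Big(m_j\Phi_j\big(z+\sqrt{c(q_j)-c(q_{j-1})}\,Z\big)\Big),\\
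\Psi_{m,c}[\Phi]\triangleq\E\,\Phi_0\big(\sqrt{c(q_0)}\,Z\big).
\end{gather*}
If $\Phi$ depends on $X$, then $X$ is averaged in the last step only.

The Ruelle cascade of $m$ is a random probability measure on the leaves of a tree of depth $k$. Two samples whose paths separate after level $j$ have overlap $R_{12}=q_j$, and we set $R_{11}=Q$. A Gaussian field $Y$ with covariance $c(R_{12})$ is built by summing independent increments of levels $0,\dots,k+1$ along a path. The increment of level $k+1$ is drawn afresh for each sample. We write $\la\cdot\ra$ for the average over samples. We use the following published facts; see \cite[Chapters 2--4]{Pan} and \cite[Chapter 14]{Tal}. In the first two, $Y$ may be a vector of independent fields.
\begin{itemize}
\item[(F1)] $\E\log\la e^{\Phi(Y)}\ra=\Psi_{m,c}[\Phi]$. In particular, this quantity is additive over independent fields. Given $\Phi$ and the level-$0$ increments, the variance of $\log\la e^{\Phi(Y)}\ra$ is bounded by a constant that depends only on $m$.
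\item[(F2)] After tilting the cascade by $e^{\Phi(Y)}$ and averaging, $R_{12}$ has law $m$. The partial sums $z_0,\dots,z_{k+1}$ of $Y$ along a sample form a Markov chain. Its $j$th step is the Gaussian step reweighted by $\exp(m_j(\Phi_j(z_j)-\Phi_{j-1}(z_{j-1})))$. Given $R_{12}=q_j$, the chains of two samples agree up to level $j$ and then continue independently.
\item[(F3)] Let $(R_{\ell\ell'})_{\ell,\ell'\ge1}$ be a random positive semidefinite array with constant diagonal $Q$, whose law is invariant under permutations of the indices. Suppose that it satisfies the Ghirlanda--Guerra identities
\[
k\,\E[f\psi(R_{1,k+1})]=\E f\ \E\psi(R_{12})+\sum_{\ell=2}^k\E[f\psi(R_{1\ell})]
\]
for all $k$, all bounded $\psi$, and all bounded functions $f$ of $(R_{\ell\ell'})_{\ell,\ell'\le k}$. Then the law $m$ of $R_{12}$ is supported on $[0,Q]$. For any finitely supported laws $m^{(i)}\to m$ on $[0,Q]$, the overlap arrays of their cascades converge in distribution to $(R_{\ell\ell'})$.
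\end{itemize}

Fix an inverse temperature $\beta$ and put $T=\gamma/\beta$. For any law $m$ on $[0,Q]$, define
\begin{gather*}
L(s)\triangleq T+\frac1\delta\int_s^Qm(s')\,ds',\qquad
h(s)\triangleq\frac{\sigma_w^2}{L(0)^2}+\frac1\delta\int_0^s\frac{ds'}{L(s')^2},\\
\Gamma(m)\triangleq-\frac{\sigma_w^2}{2L(0)}-\frac1{2\delta}\int_0^Q\frac{ds}{L(s)} .
\end{gather*}
These are continuous in $m$ under weak convergence, uniformly in $s$. The next lemma describes the effect of one measurement.

\begin{lemma}\label{lem:gauss}
(i) Let $m$ be finitely supported, $c(s)=\sigma_w^2+s/\delta$ and $\Phi(z)=-z^2/(2T)$. Then $\Psi_{m,c}[\Phi]=\Gamma(m)$. Under the tilted measure, the values $Y^1,Y^2$ of the field at two samples satisfy $\E[Y^1Y^2|R_{12}]=T^2h(R_{12})$ and $\E(Y^1)^2=T^2h(Q)$.

(ii) Let $m,m'$ be laws on $[0,Q]$ with quantile functions $q,q'$, and let $h$ be defined from $m$. Then
\[
\delta\Gamma(m')+\frac12\int_0^1h(q)\,q'\le\delta\Gamma(m)+\frac12\int_0^1h(q)\,q .
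\]
\end{lemma}
\begin{proof}
(i) Put $L_j=L(q_j)$, so that $L_{j-1}=L_j+m_j(q_j-q_{j-1})/\delta$ and $L_{k+1}=T$. A Gaussian integral shows by induction that $\Phi_j(z)$ equals $-z^2/(2L_j)$ plus a constant, and that step $j$ adds $-\frac1{2m_j}\log(L_{j-1}/L_j)$ to the constant. With $d_j=1/m_j-1/m_{j+1}>0$ and $b_0=\sigma_w^2+q_0/\delta$, we obtain
\begin{equation}\label{eq:Gamma}
-2\Psi_{m,c}[\Phi]=\frac{\log L_0}{m_1}-\sum_{j=1}^kd_j\log L_j+\frac{b_0}{L_0}-\log T=-2\Gamma(m).
\end{equation}
By (F2), given $z_{j-1}$, the variable $z_j$ is Gaussian with mean $z_{j-1}L_j/L_{j-1}$ and variance $(q_j-q_{j-1})L_j/(\delta L_{j-1})$. So $z_j/L_j$ is a martingale with second moment $h(q_j)$, and its last value is $Y/T$. This proves (i).

(ii) By continuity we may assume that both laws are finitely supported. They can then be written with common $m_1,\dots,m_k$, if we allow atoms to coincide. Differentiating the definition of $\Gamma$ gives $\delta\,\partial\Gamma/\partial q_j=-\frac12(m_{j+1}-m_j)h(q_j)$, where $m_0=0$. So it suffices to show that \eqref{eq:Gamma} is convex in $(q_0,\dots,q_k)$.

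Let dots denote derivatives along a line. The quantities $L_j$ and $b_0$ are affine, and
\[
\dot b_0=-\dot L_0/m_1+\sum_jd_j\dot L_j,\qquad 1/m_1=1+\sum_jd_j .
\]
Since $L_j\le L_0$, the second derivative of \eqref{eq:Gamma} is
\[
\frac{\dot L_0^2}{m_1L_0^2}-2\sum_jd_j\frac{\dot L_j\dot L_0}{L_0^2}+\sum_jd_j\frac{\dot L_j^2}{L_j^2}+\frac{2b_0\dot L_0^2}{L_0^3}
\ \ge\ \frac{\dot L_0^2+\sum_jd_j(\dot L_j-\dot L_0)^2}{L_0^2}\ \ge\ 0 .\qedhere
\]
\end{proof}

The following lemma converts the cascade recursion into the functional \eqref{eq:J}.

\begin{lemma}\label{lem:convert}
Let $m$ be finitely supported on $[0,Q]$, with $Q>0$. Let $\Sigma$ be compact, $\lambda\in\R$, and
\[
\Phi_\lambda(z)\triangleq\max_{s\in\Sigma}\{zs-\beta\lambda s^2/2-\beta|X+s|^p\}.
\]
Then $a(t)=1/(\beta L(Qt))$ is a profile with $a(1)=1/\gamma$. With $\kappa=\lambda-a(1)+a(0)$, we have
\begin{equation}\label{eq:convert}
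\Psi_{m,h}[\Phi_\lambda]+\frac{\beta\lambda Q}2+\delta\Gamma(m)-\frac12\int_0^Qm(s)\,d\big(sh(s)\big)=-\beta\,\cP_\gamma^\Sigma(Q;a,\kappa).
\end{equation}
\end{lemma}
\begin{proof}
Take $r=Q$ in the definition of $\xi_t$. Under the substitution $s=Qt$ we have $h(s)=\beta^2\E\xi_t^2$ and $m\,dh=d(1/L)=\beta\,da$. For a Lipschitz function $f$, the Bou\'e--Dupuis formula \cite{BD} states that $\log\E e^{f(B_1)}=\sup_u\E[f(B_1+\int u\,dt)-\frac12\int u^2dt]$, where $u$ ranges over adapted processes. Applying it at each level, as in \cite{AC}, gives
\[
\Psi_{m,h}[\Phi_\lambda]=\sup_u\E\Big[\Phi_\lambda\Big(\beta\xi_1+\beta\int u\,da\Big)-\frac\beta2\int u^2\,da\Big].
\]
Write the maximum in $\Phi_\lambda$ as a supremum over $\Sigma$-valued $V$. For fixed $V$, the best control is $u_t=\E[V|\F_t]$, and $\E u_t^2=\E V^2-e_V(t)$. Hence
\[
\Psi_{m,h}[\Phi_\lambda]=-\beta\inf_V\Big\{\E|X+V|^p-\E[V\xi_1]+\frac12\int e_V\,da+\frac\kappa2\E V^2\Big\}.
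\]
Next, $\delta\Gamma(m)=-\frac\beta2(\delta\sigma_w^2a(0)+Q\int a\,dt)$. Finally, integration by parts with $m\,ds=-\delta\,dL$ gives
\[
\int_0^Qm\,d(sh)=\beta\Big(Qa(1)+\delta\sigma_w^2a(0)-\gamma\delta\sigma_w^2a(0)^2-\gamma Q\int a^2dt\Big).
\]
Substituting these three expressions proves \eqref{eq:convert}.
\end{proof}

\subsection{Limits of Gibbs measures}
Consider a random Gibbs measure on $e^{O(N)}$ vectors $v\in\R^N$ with $Q(v)\triangleq|v|_2^2\le K^2$. Its samples $v^1,v^2,\dots$ have overlaps $R_{\ell\ell'}=v^\ell\cdot v^{\ell'}/N$. The kernel
\[
\hat R(v,v')\triangleq\frac{v\cdot v'/N+\sqrt{(2K^2-Q(v))(2K^2-Q(v'))}}{2K^2}
\]
is positive semidefinite with unit diagonal. Let $\chi_j$, $j\ge1$, be independent centered Gaussian fields with covariances $\hat R^j$. With $s_N=N^{3/8}$ and parameters $\omega_j\in[0,3]$, we add
\begin{equation}\label{eq:pert}
s_N^2\omega_0Q(v)+s_N\sum_{j\ge1}2^{-j}\omega_j\chi_j(v)
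\end{equation}
to the exponent of the Gibbs weights. The maximum modulus of \eqref{eq:pert} has expectation $O(s_N\sqrt N)=o(N)$. Let $\mathcal Z_N$ be the perturbed partition function. We call a subsequence \emph{regular, with limit $(m,Q)$}, if along it the overlap array converges in distribution to an array as in (F3). The next lemma is a variant of \cite[Section 3.2]{Pan}.

\begin{lemma}\label{lem:gg}
Suppose that $\operatorname{Var}(\log\mathcal Z_N)\le CN$ uniformly in $\omega$. Draw the $\omega_j$ independently and uniformly from $[1,2]$. There are sets $\mathcal G_N$ of probability tending to one such that, for any choice of $\omega(N)\in\mathcal G_N$, every subsequence has a regular subsequence.
\end{lemma}
\begin{proof}
Fix $j$. Let $U=Q(v)$ if $j=0$, and $U=2^{-j}\chi_j(v)/s_N$ otherwise. The function $f(\omega_j)=\log\mathcal Z_N$ is convex, with $f'=s_N^2\la U\ra$ and $f''=s_N^4\la(U-\la U\ra)^2\ra$. We have $|\E\la U\ra|\le C$, by Gaussian integration by parts when $j\ge1$. So $\int_1^2\E\la(U-\la U\ra)^2\ra\,d\omega_j\le Cs_N^{-2}$. By convexity,
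\[
\E|f'-\E f'|\le\E f'(\omega_j+\theta)-\E f'(\omega_j-\theta)+C\sqrt N/\theta .
\]
Take $\theta=N^{-1/8}$ and integrate over $[1,2]$. The result is $O(s_N^2N^{-1/8})$. Hence $\E\la|U-\E\la U\ra|\ra\to0$ on average over $\omega$. By Markov's inequality and a diagonal argument, this holds for every $j$, uniformly on suitable sets $\mathcal G_N$.

The case $j=0$ shows that every limiting array has a constant diagonal. For $j\ge1$, multiply $U(v^1)-\E\la U\ra$ by a bounded function of the overlaps and integrate by parts. In the limit this gives the Ghirlanda--Guerra identities for the test function $\hat R^j$. Since $\hat R$ is an affine function of $R$ in the limit, they hold for all polynomials $\psi$, and therefore for all bounded $\psi$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Consider a sequence of random probability measures, and random functions $W(v)$ and $F(v,v')$ for which $\E\la e^{4W}+W^2+F^4\ra$ is bounded. Suppose that the array $(W(v^\ell),F(v^\ell,v^{\ell'}))_{\ell\ne\ell'}$ converges in distribution. Then $\E\log\la e^W\ra$ and the law of $\la Fe^{W(v^1)+W(v^2)}\ra/\la e^W\ra^2$ converge. Their limits depend only on the law of the limiting array.
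\end{lemma}
\begin{proof}
Each of $\la e^W\ra$ and $\la Fe^{W(v^1)+W(v^2)}\ra$ is within $O(k^{-1/2})$ in $L^2$ of its empirical average over $k$ independent pairs of samples. So their joint law converges, to a limit determined by the array. The bounds $\la W\ra\le\log\la e^W\ra\le\la e^W\ra$ show that the logarithm is bounded in $L^2$. Both claims follow.
\end{proof}

By (F3) and Lemma~\ref{lem:transfer}, the limits of such quantities along a regular subsequence can be computed on the cascades of $m^{(i)}$, followed by $i\to\infty$.

\subsection{Proof of Theorem~\ref{thm:value}}\label{sec:pfvalue}
\subsubsection{Main part}
We work with an equivalent model. Let $X_i$ be iid copies of $X$, let $n$ be Poisson with mean $\delta N$, and let $g_\mu$ be iid standard Gaussian vectors in $\R^N$. Set
\[
u_\mu(v)\triangleq\frac{g_\mu\cdot v}{\sqrt{\delta N}}-w_\mu,\qquad
H_N(v)\triangleq\frac1{2\gamma}\sum_{\mu\le n}u_\mu(v)^2+\sum_{i\le N}|X_i+v_i|^p,
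\]
and $H_N^*(r)\triangleq N^{-1}\min_{Q(v)=r}H_N(v)$. On a ball $|v|_2\le K$, operator norm bounds and \eqref{eq:holder} give
\begin{equation}\label{eq:modulus}
|H_N(v)-H_N(v')|\le ND_N|v-v'|_2^p ,
\end{equation}
where each moment of $D_N$ is bounded uniformly in $N$.

Adding one measurement raises the minimum of $H_N$ by at most $u(v^*)^2/(2\gamma)$, where $v^*$ is the previous minimizer. It changes a log-partition function by at most $\la u^2\ra/(2T)$. Both quantities have bounded second moments, because the new measurement is independent of the old system. The Poincar\'e inequalities for Poisson processes \cite{LP} and for Gaussian vectors, together with the Efron--Stein inequality for the $X_i$, therefore bound the variances of these minima and log-partition functions by $CN$.

The same estimate shows that replacing the Poisson number $n$ by the deterministic one changes $H_N^*(r)$ by $o(1)$ in probability. Replacing $\sqrt{\delta N}$ by $\sqrt n$ has the same effect. After a permutation, $|(X_i)_{i\le N}-x_o|_2\to0$ in probability, and the law of $A$ is invariant under permutations of its columns. So $\cL_N(r)\to\cE_\gamma(r)$ in probability will follow from
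\begin{equation}\label{eq:goal}
\lim_{N\to\infty}\E H_N^*(r)=\cE_\gamma(r).
\end{equation}
For $r=0$ both sides equal $\E|X|^p+\delta\sigma_w^2/(2\gamma)$: on the right, take $a\equiv1/\gamma$ and $\kappa\to\infty$. For $r>0$ we prove \eqref{eq:goal} in the next two subsections. Rescaling $v$ in \eqref{eq:modulus} shows that the functions $\cL_N$ are equicontinuous on compact sets, in probability. Hence the convergence is locally uniform and $\cE_\gamma$ is continuous. The remaining claims follow from \eqref{eq:apriori}.

\subsubsection{Lower bound}\label{sec:lower}
Fix $\kappa>0$ and a profile $a$ as in Lemma~\ref{lem:simple}. Let $L(s)=1/(\beta a(s/r))$. For large $\beta$, the step function $m=-\delta L'$ is nondecreasing and smaller than one on $[0,r)$. With $m(r)=1$, it is a finitely supported law on $[0,r]$. Let $(\pi_\alpha)$ be the weights of its cascade, and let $Y_1,\dots,Y_N$ be independent fields on the cascade with covariance $h$. Let $\mathcal N$ be an $\eta$-net of the sphere $\{Q(v)=r\}$ with $|\mathcal N|\le e^{C_\eta N}$. Let $H_{N,t}$ be $H_N$ with a Poisson$(t\delta N)$ number of measurements. Define
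\[
\varphi(t)\triangleq\frac1N\E\log\sum_\alpha\pi_\alpha\sum_{v\in\mathcal N}\exp\Big(-\beta H_{N,t}(v)+\sqrt{1-t}\sum_iv_iY_i(\alpha)\Big),
\]
with \eqref{eq:pert} added to the exponent.

We check the hypothesis of Lemma~\ref{lem:gg}. Condition on the measurements, the $X_i$, the perturbation and the level-$0$ increments. By (F1), the conditional variance of the log-partition function is bounded. The conditional mean has variance $O(N)$, by Jensen's inequality and the variance bounds above. So the lemma applies to the marginal of $v$.

Differentiating the Poisson weights and integrating by parts in the Gaussian fields gives
\[
\varphi'(t)=\delta\,\E\log\big\la e^{-u(v)^2/(2T)}\big\ra+\frac12\E\big\la R_{12}\,h(R^{\rm cas}_{12})\big\ra-\frac{rh(r)}2 .
\]
Here $u$ is a fresh measurement and $R_{12}^{\rm cas}$ is the overlap of the two cascade leaves. By (F2), $R_{12}^{\rm cas}$ has law $m$. Fix $t$ and consider a regular subsequence with limit $(m',r)$. By Lemmas~\ref{lem:transfer} and~\ref{lem:gauss}(i), the first term tends to $\delta\Gamma(m')$. By the rearrangement inequality, the upper limit of the second term is at most $\frac12\int h(q)q'$. So, by Lemma~\ref{lem:gauss}(ii), the upper limit of $\varphi'(t)$ is at most
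\[
\delta\Gamma(m)+\frac12\int_0^1h(q)\,q-\frac{rh(r)}2=\delta\Gamma(m)-\frac12\int_0^rm\,d(sh).
\]
The derivative $\varphi'$ is uniformly bounded. We may therefore average over $\omega$, and then integrate over $t$ by Fatou's lemma.

At one endpoint, $\varphi(1)\ge-\beta\E H_N^*(r)-C\beta\eta^p-o(1)$ by \eqref{eq:modulus}. At the other, take $\lambda=\kappa+a(1)-a(0)$ and $\Sigma=[-\sqrt{rN},\sqrt{rN}]$. Add the vanishing term $\frac{\beta\lambda}2(rN-\sum_iv_i^2)$ to the exponent and maximize over each coordinate separately. By (F1),
\[
\varphi(0)\le C_\eta+\Psi_{m,h}[\Phi_\lambda]+\beta\lambda r/2+o(1).
\]
Lemma~\ref{lem:convert} and the inequality $\cP^\Sigma_\gamma\ge\cP_\gamma$ now give
\[
\liminf_N\E H_N^*(r)\ge\cP_\gamma(r;a,\kappa)-C_\eta/\beta-C\eta^p .
\]
Let $\beta\to\infty$, then $\eta\to0$, and optimize over $a$ and $\kappa$. We obtain $\liminf_N\E H^*_N(r)\ge\cE_\gamma(r)$.

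\subsubsection{Upper bound}
Fix $\eta>0$, and take $K,\Sigma,\eta'$ from Lemma~\ref{lem:alphabet}. Let $\Pi(v)=bN(Q(v)-r)^2$, where $b$ is a large constant. Let $\mathcal Z_N$ be the sum of $e^{-\beta(H_N+\Pi)}$ over $\Sigma^N$, with \eqref{eq:pert} added to the exponent.

\emph{Step 1: the penalty $\Pi$ is harmless.} Let $v\in\Sigma^N$. If $Q(v)>r$, set coordinates to zero one at a time. If $Q(v)<r$, move them one at a time to the nearer of $\pm K$. Stop just before $Q$ crosses $r$. This produces $v'\in\Sigma^N$ with $|Q(v')-r|\le K^2/N$ and $|v-v'|_2^2\le|Q(v)-r|$. By \eqref{eq:modulus} and Young's inequality,
\begin{equation}\label{eq:round}
H_N(v')\le H_N(v)+\tfrac12\Pi(v)+CND_N^{4/(4-p)}b^{-p/(4-p)} .
\end{equation}
The entropy of the Gibbs measure is at most $N\log|\Sigma|$, so
\[
\E\la H_N+\Pi\ra\le\E\min(H_N+\Pi)+N\beta^{-1}\log|\Sigma|+o(N).
\]
Combine this with \eqref{eq:round}. For $b$ and $\beta$ large, with $b\ge\eta/\eta'^2$, we get
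\begin{equation}\label{eq:loc}
b\,\E\la(Q(v)-r)^2\ra\le\eta+o(1),\qquad
\E H_N^*(r)\le-\frac{\E\log\mathcal Z_N}{\beta N}+\eta+o(1),
\end{equation}
uniformly in $\omega$.

From now on, $\la\cdot\ra$ denotes the same Gibbs measure with $u_\mu$ replaced by
\[
\tilde u_\mu(v)\triangleq g_\mu\cdot v/\sqrt{\delta(N+1)}-w_\mu .
\]
Lemma~\ref{lem:gg} and the first bound in \eqref{eq:loc} hold for this measure too. Fix a regular subsequence with limit $(m,Q)$. Then $b(Q-r)^2\le\eta$ and $|Q-r|\le\eta'$. Define $h$ from $m$, and extend it by constants outside $[0,Q]$.

\emph{Step 2: overlaps of the residuals.} Put
\[
O_{\ell\ell'}\triangleq\frac{1}{T^2\delta(N+1)}\sum_{\mu\le n}\tilde u_\mu(v^\ell)\tilde u_\mu(v^{\ell'}).
\]
We claim that
\begin{equation}\label{eq:resid}
\E\la(O_{12}-h(R_{12}))^2\ra\to0,\qquad \E\la(O_{11}-h(Q))^2\ra\to0 .
\end{equation}
Let $u,u'$ be fresh measurements. Let $\la\cdot\ra_1$ and $\la\cdot\ra_2$ be the tilts of $\la\cdot\ra$ by $e^{-u^2/(2T)}$ and $e^{-(u^2+u'^2)/(2T)}$. These tilts can only decrease the moments of $u^2$ and of $u^2+u'^2$, respectively. So the averages below are uniformly integrable. The Mecke formula for Poisson sums \cite{LP} gives
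\begin{align*}
\E\la O_{12}h(R_{12})\ra&=T^{-2}\,\E\la u(v^1)u(v^2)h(R_{12})\ra_1+O(1/N),\\
\E\la O_{12}^2\ra&=T^{-4}\,\E\la u(v^1)u(v^2)u'(v^1)u'(v^2)\ra_2+O(1/N).
\end{align*}
By Lemma~\ref{lem:transfer}, the right sides may be computed on cascades. There the chains of $u$ and $u'$ are independent given $R_{12}$, by (F2). Lemma~\ref{lem:gauss}(i) shows that both limits equal $\int h^2\,dm$. This is also the limit of $\E\la h(R_{12})^2\ra$, which proves the first claim. The same computation with one sample proves the second.

\emph{Step 3: adding a coordinate.} We express both $\mathcal Z_{N+1}$ and $\mathcal Z_N$ through $\la\cdot\ra$. Write a configuration of size $N+1$ as $(v,s)$. It has the residuals $\tilde u_\mu(v)+sg_\mu'/\sqrt{\delta(N+1)}$ for $\mu\le n$, and a Poisson$(\delta)$ number of new measurements. The residuals in $\mathcal Z_N$ have the same joint law as $\tilde u_\mu(v)+g_\mu''\cdot v/\sqrt{\delta N(N+1)}$. Here $g_\mu'\in\R$ and $g''_\mu\in\R^N$ are fresh standard Gaussians. The penalty changes by
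\[
\Pi(v,s)-\Pi(v)=2b(Q(v)-r)(s^2-Q(v))+b(Q(v)-r)^2+O(1/N).
\]
The mean and covariance of \eqref{eq:pert} change by $O(s_N^2/N)=o(1)$, uniformly. By Gaussian interpolation, we may use the perturbation of size $N$ in both systems at a cost $o(1)$. Expanding the squares, we obtain
\[
\E\log\mathcal Z_{N+1}-\E\log\mathcal Z_N=\E\log\la e^{W}\ra-\E\log\la e^{W'}\ra+o(1).
\]
By the law of large numbers, up to terms that tend to zero in probability at each sample,
\begin{align*}
W(v)&=\log\sum_{s\in\Sigma}e^{sY(v)-\beta\lambda s^2/2-\beta|X+s|^p}-\sum_{\text{new }\mu}\frac{\tilde u_\mu(v)^2}{2T}+2\beta bQ(Q-r)-\beta b(Q-r)^2,\\
W'(v)&=Y'(v)-Q/(2T).
\end{align*}
Here $\lambda=1/\gamma+4b(Q-r)$, and $Y,Y'$ are the terms linear in $g'$ and $g''$. Conditionally on everything else, they are centered Gaussian fields with covariances $O_{\ell\ell'}$ and $R_{\ell\ell'}O_{\ell\ell'}$.

The exact functions satisfy $W\le C+K|Y|$ and $W'\le|Y'|$, and their second moments are bounded. Also $O_{11}\le C(\|g\|^2+\|w\|_2^2)/N$, where $\|g\|$ is the operator norm of the matrix with rows $g_\mu$. Each exponential moment of this bound stays bounded for large $N$. So Lemma~\ref{lem:transfer} applies.

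By \eqref{eq:resid}, the limiting covariances of $Y$ and $Y'$ are $h(R)$ and $Rh(R)$. We compute on the cascades of $m^{(i)}\to m$, using their own functions $h^{(i)}\to h$. By (F1), the first term of $W$ contributes at least $\Psi_{m^{(i)},h^{(i)}}[\Phi_\lambda]$. The new measurements contribute $\delta\Gamma(m^{(i)})$. The field $Y'$ contributes $\frac12\int m^{(i)}d(sh^{(i)})$ to the subtracted term. The constants add up to $\beta\lambda Q/2-\beta b(Q-r)^2$. Lemmas~\ref{lem:convert} and~\ref{lem:alphabet} therefore give, along the subsequence,
\[
\lim\big(\E\log\mathcal Z_{N+1}-\E\log\mathcal Z_N\big)\ge-\beta(\cE_\gamma(r)+2\eta).
\]

The increments are bounded uniformly in $\omega$ for large $N$. By Lemma~\ref{lem:gg}, the same bound thus holds for the lower limit of their averages over $\omega$, along the full sequence. Summing over $N$ and using \eqref{eq:loc} gives $\limsup_N\E H_N^*(r)\le\cE_\gamma(r)+3\eta$. This proves \eqref{eq:goal}. \hfill$\Box$

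\subsection{Proof of Theorem~\ref{thm:pt}}\label{sec:pfpt}
\subsubsection{Auxiliary results}
Let $\sigma_w=0$ and $\cV_N=\min\{|x|_p^p:Ax=Ax_o\}$. A solution $\hat x$ of \eqref{eq:lpls} has $|y-A\hat x|_2^2\le2\gamma|x_o|_p^p$, and $\hat x+A^+(y-A\hat x)$ is feasible for \eqref{eq:lp}. So w.h.p.
\[
\min_r\cL_N(r)\le\cV_N\le\min_r\cL_N(r)+C\gamma^{p/2}.
\]
As $\gamma\downarrow0$, the continuous functions $\cE_\gamma$ increase to $\cE_0$. Hence their minima over the compact interval in \eqref{eq:apriori} converge, and in probability
\begin{equation}\label{eq:V}
\cV_N\to\cV(\delta)\triangleq\min_{0\le r\le r_{\max}}\cE_0(r).
\end{equation}
Adding rows to $A$ shrinks the feasible set. So $\cV$ is nondecreasing, and it is at most $\E|X|^p$. Define
\[
\delta^*\triangleq\inf\{\delta\in(0,1):\cV(\delta)=\E|X|^p\},\qquad\inf\emptyset\triangleq1 .
\]
We will show that $\delta^*$ is the recovery threshold, and then that $\delta^*=\delta_p$. The first lemma quantifies the fact that minimizers of \eqref{eq:lp} are basic solutions \cite{GJY}.

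\begin{lemma}\label{lem:vertex}
Let $A'$ have $n'$ rows, and let $x$ have at least $n'+k$ entries of modulus at least $\zeta>0$. Then there is $x'$ with $A'x'=A'x$ and $\|x'\|_p^p\le\|x\|_p^p-k(1-2^{p-1})\zeta^p$.
\end{lemma}
\begin{proof}
Let $I$ index these entries. Take a vertex $u$ of the polytope $\{u:A'u=0,\ u_{I^c}=0,\ |u_i|\le|x_i|\text{ for } i\in I\}$. At least $k$ coordinates in $I$ have $|u_i|=|x_i|$. By concavity, $\frac12(|x_i+u_i|^p+|x_i-u_i|^p)\le|x_i|^p$ for all $i$. On those $k$ coordinates the left side equals $2^{p-1}|x_i|^p$. So one of $x\pm u$ has the required property.
\end{proof}

Applied to $x_o$, the lemma gives $\delta^*\ge\epsilon$. It also shows that above $\delta^*$ there is no distant competitor whose penalty even approaches that of $x_o$.

\begin{lemma}\label{lem:stable}
Let $\delta>\delta^*$ and $\eta>0$. There is $\theta>0$ such that, w.h.p., every $x$ with $|A(x-x_o)|_2\le\theta$ and $|x|_p^p\le|x_o|_p^p+\theta$ satisfies $|x-x_o|_2\le\eta$.
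\end{lemma}
\begin{proof}
Subtracting $A^+A(x-x_o)$ moves $x$ by at most $C\theta$. By \eqref{eq:holder}, it therefore suffices to treat the case $Ax=Ax_o$. Then $|x|_2\le C$ by Lemma~\ref{lem:matrix}.

Fix $\delta^*<\delta'<\delta''<\delta$ and a small $\zeta>0$. Let $A'$ consist of the first $\lfloor\delta'N\rfloor$ rows of $A$. Suppose that $x$ has more than $\delta''N$ entries of modulus at least $\zeta$. Lemma~\ref{lem:vertex} gives $x'$ with $A'x'=A'x_o$ and
\[
|x'|_p^p\le|x_o|_p^p+\theta-(\delta''-\delta')(1-2^{p-1})\zeta^p .
\]
If $\theta$ is small in terms of $\zeta$, then w.h.p.\ no such $x'$ exists, because $\cV(\delta')=\E|X|^p$.

So $x$ is within $\zeta$ of a $\delta''N$-sparse vector of bounded norm. These vectors have a deterministic $\zeta$-net of size at most $2^N(C/\zeta)^{\delta''N}$. Some point $z$ of the net satisfies $|x-z|_2\le2\zeta$, and hence $|A(z-x_o)|_2\le C\zeta$. For a fixed $z$ with $|z-x_o|_2\ge\eta/2$, the last event has probability at most $(C\zeta/\eta)^n$, by the small ball bound for the $\chi^2$ distribution. Since $\delta>\delta''$, a union bound excludes all such $z$ when $\zeta$ is small. Therefore $|x-x_o|_2\le\eta/2+2\zeta\le\eta$.
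\end{proof}

We also need a local estimate. Let $S$ be the support of $x_o$. For scalars $x\ne0$ and $v$, we have $||x+v|^p-|x|^p|\le\min\{|v|^p,|x|^{p-1}|v|\}$. Let $\pi_N(\zeta)$ be the fraction of indices with $0<|x_{o,i}|<\zeta$. H\"older's inequality gives
\[
\Big||x_o+v|_p^p-|x_o|_p^p-|v_{S^c}|_p^p\Big|\le\zeta^{p-1}|v|_2+\pi_N(\zeta)^{1-p/2}|v|_2^p .
\]
By Definition~\ref{def:conv}, $\lim_{\zeta\to0}\limsup_N\pi_N(\zeta)=0$. So for each $\rho>0$ there is $\eta>0$ such that, for large $N$,
\begin{equation}\label{eq:local}
\Big||x_o+v|_p^p-|x_o|_p^p-|v_{S^c}|_p^p\Big|\le\rho|v|_2^p\qquad\text{whenever }|v|_2\le\eta .
\end{equation}

\subsubsection{Main part}
If $\delta<\delta^*$, then w.h.p.\ every solution of \eqref{eq:lp} has $|\hat x|_p^p\le|x_o|_p^p-c$. By \eqref{eq:holder}, $|\hat x-x_o|_2^p\ge c$.

If $\delta>\delta^*$, let $x_o+v$ be a solution. By Lemma~\ref{lem:stable}, \eqref{eq:local} applies to $v$ w.h.p., so $|v_{S^c}|_p^p\le\rho|v|_2^p$. Since $\delta>\epsilon$ and $Av=0$, Lemma~\ref{lem:matrix} gives $|v|_2\le C|v_{S^c}|_p$. Taking $\rho<C^{-p}$ forces $v=0$.

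It remains to prove $\delta^*=\delta_p$. Write $\mathsf n(V)$ and $\mathsf d(V)$ for the numerator and denominator in \eqref{eq:deltap}. For $c>0$, definition \eqref{eq:J} reads
\begin{equation}\label{eq:lagr}
\cP_0(r;ca,\kappa)=\inf_V\Big\{\E|X+V|^p+\frac c2\Big(\mathsf d(V)-\frac{\mathsf n(V)}{\sqrt\delta}\Big)+\frac\kappa2(\E V^2-r)\Big\}.
\end{equation}

Suppose that $\delta^*<\delta<\delta_p$. Then there is $r>0$ such that every profile admits $V\in\cD_p(r)$ with $\mathsf n(V)>\sqrt\delta\,\mathsf d(V)$. By \eqref{eq:lagr}, $\cE_\gamma(r)\le\cE_0(r)\le\E|X|^p$ for all $\gamma>0$. Theorem~\ref{thm:value} then gives, w.h.p., a vector $x$ with
\[
|x-x_o|_2^2=r,\qquad|x|_p^p\le|x_o|_p^p+o(1),\qquad|A(x-x_o)|_2^2\le C\gamma .
\]
For small $\gamma$ this contradicts Lemma~\ref{lem:stable}. Hence $\delta_p\le\delta^*$.

Now let $\delta<\delta^*$. By \eqref{eq:V}, there is $r$ with $\cE_0(r)<\E|X|^p$. We have $r>0$, because $\cE_0(0)=\E|X|^p$. Fix a profile $a$ and consider
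\[
\mathcal K\triangleq\Big\{\big(\E|X+V|^p,\ \mathsf d(V)-\mathsf n(V)/\sqrt\delta,\ \E V^2-r\big):V\in L^2(\F_1)\Big\}+[0,\infty)^3 .
\]
This set is convex: we can use $\vartheta$ to choose between two random variables at time zero, and all three coordinates are affine under such mixing.

We claim that $(\cE_0(r),0,0)$ lies in the closure of $\mathcal K$. Otherwise it is strictly separated from $\mathcal K$ by a linear functional with nonnegative coefficients. The sum of the three coordinates is bounded below on $\mathcal K$. Adding a small multiple of this sum makes all coefficients positive and keeps the separation. By \eqref{eq:lagr}, this gives $c,\kappa>0$ with $\cP_0(r;ca,\kappa)>\cE_0(r)$, which is impossible.

So there is a sequence $V_j$ whose three coordinates have upper limits at most $\cE_0(r)$, $0$ and $0$. Multiplying by constants that tend to one, we may assume $\E V_j^2\le r$. Then $V_j\in\cD_p(r)$ for large $j$. Since $\mathsf d\ge ra(0)>0$, we get $\liminf_j\mathsf n(V_j)/\mathsf d(V_j)\ge\sqrt\delta$. The profile was arbitrary, so $\delta_p\ge\delta$. Hence $\delta_p\ge\delta^*$. \hfill$\Box$

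\subsection{Proof of Theorem~\ref{thm:sparse}}\label{sec:pfsparse}
Our lower bounds on $\delta_p$ all come from the following criterion.

\begin{lemma}\label{lem:cert}
Let $V\in\cD_p(r)$ satisfy $e_V(t)\le r(1-t)$ for all $t$. Suppose that, for some $\psi_0\ge0$, we have $\E[V\int a\,dB]\ge\psi_0\int a\,dt$ for every profile $a$. Then $\delta_p\ge\psi_0^2/r$.
\end{lemma}
\begin{proof}
Since $\int(1-t)\,da=\int a\,dt-a(0)$, the denominator in \eqref{eq:deltap} is at most $2r\int a\,dt$.
\end{proof}

Put $D_*=(p\Lambda)^{2/(2-p)}$, $t_0=1/(2-p)$, and
\[
a_*(t)\triangleq\min\Big\{1,\frac{1-t}{1-t_0}\Big\}^{-(1-p/2)},\qquad0\le t<1 .
\]
Direct integration gives
\begin{equation}\label{eq:astar}
\int_0^1a_*\,dt=\frac1p,\qquad\int_0^ta_*^2\,ds\le t_0\,a_*(t)^{2(1-t_0)},
\end{equation}
with equality in the second relation for $t\ge t_0$. In this proof, $o(\cdot)$ refers to $\epsilon\to0$.

\subsubsection{Upper bound}
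Fix $D>D'>D_*$ and let $\delta=2D\epsilon\log(1/\epsilon)/c_p^2$. We use the profile $a(t)=a_*(\theta t)$. By \eqref{eq:astar}, we can take $\theta<1$ so close to one that
\begin{equation}\label{eq:theta}
\theta D>D',\qquad\frac{D'}{t_0}\int a\,dt>\frac{2-p}pD_* .
\end{equation}
We show that, for small $\epsilon$, the ratio in \eqref{eq:deltap} is at most $\sqrt\delta$ for all $r$ and all $V\in\cD_p(r)$. By the definition of $\Lambda$, such a $V$ satisfies
\begin{equation}\label{eq:scalefree}
\E V^2\le r,\qquad\E[|V|^p;X=0]\le\epsilon\Lambda\varrho^{p/2},\qquad\text{where }\varrho\triangleq\E[V^2|X\ne0].
\end{equation}
We will use only \eqref{eq:scalefree}. Both \eqref{eq:scalefree} and the ratio are invariant under $(V,r)\mapsto(cV,c^2r)$. So we may assume $r=\epsilon D'/t_0$. By \eqref{eq:astar}, the process $\xi_t=\sqrt{r/\delta}\int_0^ta\,dB$ then satisfies
\begin{equation}\label{eq:var}
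\E\xi_t^2\le\frac{D'}{\theta D}\cdot\frac{c_p^2\,a(t)^{2(1-t_0)}}{2\log(1/\epsilon)} .
\end{equation}
In particular $\E\xi_1^2=o(1)$. We must show that $\frac12\int e_V\,da+\frac r2(1+\int a\,dt)-\E[V\xi_1]$ is nonnegative. By \eqref{eq:scalefree}, it is at least $\frac r2\int a\,dt+I_0+I_1$, where
\begin{align*}
I_0&\triangleq\frac12\int e_V\,da+\E\big[|V|^p+V^2/2-V\xi_1;\ X=0\big],\\
I_1&\triangleq\epsilon\big(\varrho/2-\Lambda\varrho^{p/2}\big)-\E[V\xi_1;\ X\ne0].
\end{align*}
The first term of $I_1$ is smallest at $\varrho=D_*$. The second is $o(\epsilon)$, by the Cauchy--Schwarz inequality and $\varrho\le D'/t_0$. So $I_1\ge-\epsilon D_*(2-p)/(2p)-o(\epsilon)$. In view of \eqref{eq:theta}, it remains to prove that $I_0\ge-o(\epsilon)$ uniformly in $V$.

Fix a small $\eta\in(0,1/2)$. Consider the continuous martingales $M_t=\E[V|\F_t]$ and $S_t^2=\E[V^2|\F_t]$. Let $\tau\le1$ be the first time at which $M_t^2\ge\eta S_t^2$. Before $\tau$, the conditional variance of $V$ is at least $(1-\eta)S_t^2$. Therefore
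\[
\int e_V\,da\ge(1-\eta)\,\E\big[V^2(a(\tau)-1);\ X=0\big].
\]
At time $\tau$, H\"older's inequality gives $\sqrt\eta\,S_\tau\le|M_\tau|\le\E[|V|^p|\F_\tau]^{t_0}S_\tau^{2(1-t_0)}$. Hence $\E[|V|^p|\F_\tau]\ge\eta S_\tau^p$. Since $S_\tau\le S_\tau^p+S_\tau^2$, for small $\epsilon$ we get
\[
\E[V(\xi_1-\xi_\tau)|\F_\tau]\le(\E\xi_1^2)^{1/2}S_\tau\le\eta\,\E\big[|V|^p+V^2/2\,\big|\,\F_\tau\big].
\]
The last two displays imply
\[
I_0\ge\E\Big[(1-\eta)\big(|V|^p+a(\tau)V^2/2\big)-V\xi_\tau;\ X=0\Big].
\]
We have $\min_{v>0}(v^{p-1}+av/2)=c_pa^{1-t_0}$. So the integrand is nonnegative unless $|\xi_\tau|>(1-\eta)c_pa(\tau)^{1-t_0}$. It is always at least $-\sup_t\xi_t^2$.

Split $[0,1]$ into finitely many intervals on which $a$ varies by a factor of at most $1/(1-\eta)$. By \eqref{eq:var} and the reflection principle, the exceptional event has probability at most $C\epsilon^{(1-\eta)^4\theta D/D'}$. The exponent exceeds one when $\eta$ is small. All moments of $\sup_t|\xi_t|$ are bounded, so H\"older's inequality gives $I_0\ge-o(\epsilon)$. Letting $D\downarrow D_*$ proves the upper bound.

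\subsubsection{Lower bound}
Choose $W$ with $\E W^2=\varrho$ and $\E|U|^p-\E|U+W|^p=\Lambda'\varrho^{p/2}$, where $\Lambda'>0$ is close to $\Lambda$. On $\{X\ne0\}$, realize $W$ as a function of $X$ and $\vartheta$. Fix $\nu>0$ with
\begin{equation}\label{eq:nu}
\frac2p\,\nu^{1-p/2}(1-p)^{p/2}<\Lambda',
\end{equation}
and fix $\theta<1$ close to one. Set
\[
r=\frac{\epsilon\varrho}{t_0},\qquad t_j=1-(1-t_0)\theta^j,\qquad v_j=\Big(\frac{\varrho(1-p)\theta^j}\nu\Big)^{1/2},\qquad k=\lceil\log^2(1/\epsilon)\rceil .
\]
Inside $\{X=0\}$, use $\vartheta$ to choose disjoint events: $\Omega$ of probability $1/4$, and $\Omega_0,\dots,\Omega_{2k-1}$ of probability $1/(4k)$ each. By \eqref{eq:astar}, the variables
\[
Z_j\triangleq\big(t_0\theta^{-j(1-p)}\big)^{-1/2}\int_0^{t_j}a_*\,dB
\]
are standard Gaussian. Let $E_j=\Omega_j\cap\{Z_j>z\}$, where $z$ is chosen so that $\PP(E_j)=\epsilon\nu(1-\theta)$. Then $z^2\sim2\log(1/\epsilon)$. Define
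\[
V\triangleq W\,\I(X\ne0)+\sum_{j<2k}v_j\I(E_j)+\sqrt r\,\epsilon^{1/4}\,\I(\Omega)(B_1-B_{t_k}).
\]
We verify the hypotheses of Lemma~\ref{lem:cert} with $r'=r(1+\sqrt\epsilon)$.

The event $E_j$ belongs to $\F_{t_j}$, and $v_j^2\PP(E_j)=r(t_{j+1}-t_j)$. Hence $\E V^2\le r'$ and $e_V(t)\le r'(1-t)$. Next,
\[
\E[|V|^p;X=0]\le\epsilon\varrho^{p/2}\nu^{1-p/2}(1-p)^{p/2}\frac{1-\theta}{1-\theta^{p/2}}+C\theta^{kp/2}.
\]
The last term is $o(\epsilon)$, and the fraction tends to $2/p$ as $\theta\to1$. By \eqref{eq:nu}, $V\in\cD_p(r')$ when $\theta$ is close to one and $\epsilon$ is small.

Finally, Gaussian regression on $Z_j$ gives $\E[V\int a\,dB]=\int a\psi\,dt$ for every profile $a$, where
\[
\psi(t)\ge\epsilon z(1-\theta)\Big(\frac{\nu\varrho(1-p)}{t_0}\Big)^{1/2}a_*(t)\sum_{j<2k:\ t_j\ge t}\theta^{j(1-p/2)}+\frac{\sqrt r\,\epsilon^{1/4}}4\,\I(t>t_k).
\]
For $t>t_k$, the last term gives $\psi(t)^2/r'\ge c\sqrt\epsilon$, which is much larger than $\epsilon\log(1/\epsilon)$. For $t\le t_k$, let $i\le k$ be the first index with $t_i\ge t$. Then $a_*(t)\ge\theta^{-(i-1)(1-p/2)}$. Summing the geometric series gives
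\[
\frac{\psi(t)^2}{r'}\ge(1-o(1))\,\epsilon z^2\nu(1-p)\Big(\frac{(1-\theta)\theta^{1-p/2}}{1-\theta^{1-p/2}}\Big)^2 .
\]
Apply Lemma~\ref{lem:cert}, let $\epsilon\to0$, and then let $\theta\to1$. We obtain
\[
\liminf_{\epsilon\to0}\frac{\delta_p}{2\epsilon\log(1/\epsilon)}\ge\frac{4\nu(1-p)}{(2-p)^2}.
\]
By \eqref{eq:nu}, $\nu$ may approach $(p\Lambda/2)^{2/(2-p)}(1-p)^{-p/(2-p)}$. At this value the right side equals $D_*/c_p^2$. \hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:compare}}\label{sec:pfcompare}
(i) Let $\tau$ attain the minimum in \eqref{eq:M1}, and write $M_1=M_1(\epsilon)$. The first order condition and Gaussian integration by parts give
\[
(1-\epsilon)\E|\eta_1(Z;\tau)|=\epsilon\tau,\qquad M_1=\epsilon+(1-\epsilon)\PP(|Z|>\tau).
\]
Fix $\tau'>\tau$. Let $V=s\eta_1(B_1;\tau)$ on $\{X=0\}$, and $V=s(B_1-\tau'\sign X)$ elsewhere. Then $r\triangleq\E V^2=s^2(M_1+\epsilon(\tau'^2-\tau^2))$ and $\E[V\int a\,dB]=sM_1\int a\,dt$. The Gaussian Poincar\'e inequality gives $e_V(t)\le s^2M_1(1-t)\le r(1-t)$. As $s\downarrow0$, we have $(\E|X+V|-\E|X|)/s\to\epsilon(\tau-\tau')<0$. So for a fixed small $s$, $V\in\cD_p(r)$ for all $p$ close to one. Lemma~\ref{lem:cert} and $\tau'\downarrow\tau$ give $\liminf_{p\to1}\delta_p\ge M_1$.

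For the opposite bound take $a\equiv1$. Consider any sequence $p\to1$, and any $s>0$ and $sW\in\cD_p(s^2)$ depending on $p$. We must show that $\limsup\E[WB_1]\le\sqrt{M_1}$. We have $\E W^2\le1$ and
\begin{equation}\label{eq:cone}
\E[|W|^p;X=0]\le\E\big[|X/s|^p-|X/s+W|^p;\ X\ne0\big].
\end{equation}
The left side is $\E[|W|;X=0]+o(1)$. Pass to a subsequence along which $s$ is bounded away from zero or tends to zero. In the first case, the exponents on the right may be replaced by one at a cost $o(1)$, and convexity bounds the right side by $-\E[W\sign X]+o(1)$. In the second case, the integrand has modulus at most $|W|^p$, and it differs from $-s^{1-p}W\sign X$ by a term that tends to zero in probability. In both cases, \eqref{eq:cone} gives $\E[|W|;X=0]\le|\E[W\sign X]|+o(1)$. For a suitable choice of sign, the Cauchy--Schwarz inequality now gives
\[
\E[WB_1]\le\E\big[|W|(|B_1|-\tau)_+;X=0\big]+\E\big[W(B_1\pm\tau\sign X);X\ne0\big]+o(1)\le\sqrt{M_1}+o(1).
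\]

(ii) As $t\to0$, we have $\E|1+tZ|^p=1-p(1-p)t^2/2+o(t^2)$. Since $|U|$ is bounded away from zero, there is $s>0$ such that
\[
c\triangleq\frac{\E|U|^p-\E|U+sZ|^p}{s^p\,\E|Z|^p}>0 .
\]
Choose an event $\Omega\in\F_0$ that contains $\{X\ne0\}$ and has probability $\pi=\min\{1,(1+c)\epsilon\}$. Let $V=sB_1\I(\Omega)$ and $r=s^2\pi$. Then $V\in\cD_p(r)$, $e_V(t)=r(1-t)$, and $\E[V\int a\,dB]=s\pi\int a\,dt$. Lemma~\ref{lem:cert} gives $\delta_p\ge\pi$. \hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:noise}}\label{sec:pfnoise}
(i) Write $\hat x=x_o+\sigma_wv$ and $w=\sigma_w\bar w$. Let $\tilde v$ be the least squares fit of $\bar w$ by the columns in the support $S$. Since $\delta>\delta_p\ge\epsilon$, the standard inverse Wishart calculation gives $|\tilde v|_2^2\to\epsilon\delta/(\delta-\epsilon)$ in probability. So it suffices to show that $d=v-\tilde v$ is small. All bounds below hold w.h.p., and $C$ does not depend on $\tau$ or $\sigma_w$.

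Fix $\tau\ge1$. Comparing $\hat x$ with $x_o$ gives
\[
|\hat x|_p^p\le|x_o|_p^p+\sigma_w^p/\tau,\qquad|A(\hat x-x_o)|_2^2\le C(\sigma_w^2+\gamma).
\]
By Lemma~\ref{lem:stable}, for small $\sigma_w$ we may apply \eqref{eq:local} with $\rho=\tau^{-2}$ to both $\sigma_wv$ and $\sigma_w\tilde v$. Let $e=\bar w-A\tilde v$. Comparing $\hat x$ with $x_o+\sigma_w\tilde v$ and dividing by $\sigma_w^2$ gives
\begin{equation}\label{eq:basic}
\tfrac12|e-Ad|_2^2+\tau|d_{S^c}|_p^p\le\tfrac12|e|_2^2+\tau^{-1}\big(|d|_2^p+C\big).
\end{equation}
For large $\tau$, this and Lemma~\ref{lem:matrix} imply $|d|_2\le C$. Then $|d_{S^c}|_p^p\le C/\tau$. Interpolation between the exponents $p$ and $2$ gives $|d_{S^c}|_{4/3}\le C\tau^{-c}$.

The residual $e$ is orthogonal to the columns in $S$ and independent of the other columns. Thus $|A_{S^c}^Te|_4\le C$. Expanding the square in \eqref{eq:basic} gives
\[
\tfrac12|Ad|_2^2\le|A_{S^c}^Te|_4\,|d_{S^c}|_{4/3}+C/\tau\le C\tau^{-c}.
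\]
A second application of Lemma~\ref{lem:matrix} gives $|d|_2\le C\tau^{-c}$, which proves (i).

(ii) Since $\delta<\delta^*$, w.h.p.\ there is $x'$ with $Ax'=Ax_o$ and $|x'|_p^p\le|x_o|_p^p-2c$. The vector $x'+A^+w$ fits $y$ exactly. So for every $\gamma>0$,
\[
|\hat x(\gamma,p)|_p^p\le|x_o|_p^p-2c+C\sigma_w^p .
\]
For small $\sigma_w$, \eqref{eq:holder} gives $|\hat x(\gamma,p)-x_o|_2^p\ge c$. \hfill$\Box$

\section{Conclusion and future work}\label{sec:concl}
We found the exact phase transition of global $\ell_p$-minimization under Gaussian measurements, and the limiting optimal value of LPLS at every noise level. Whether $\ell_p$ outperforms $\ell_1$ depends on the signal. It does so by an explicit constant factor for very sparse signals, and it can fail to do so for dense ones. Above its own phase transition, suitably tuned LPLS attains at low noise the risk of an estimator that knows the support.

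Several questions remain. We have evaluated $\delta_p$ in closed form only in special regimes. We have not shown that $\cE_\gamma$ has a unique minimizer, which would identify the limiting risk for every $\gamma$ and $\sigma_w$. The second order low-noise expansion and the high-noise optimality of LASSO, both predicted in \cite{ZMWWL}, are not settled here for the global minimizer. Finally, our results do not provide an efficient algorithm that succeeds down to $\delta_p$.

\end{document}
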